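\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}

\title{Polynomial-Time Computation of Invariants and Symmetries\\
for Dispersive Partial Differential Equations and Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm is given that computes the polynomial invariants and symmetries
of systems of evolution and lattice equations in randomized polynomial time.
The time is polynomial jointly in the order and degree sought (hence in the
rank), the number of components, and the size of the system. The method based
on dimensional analysis, by contrast, needs a superpolynomial number of
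undetermined coefficients. The only hypothesis is that the system is
dispersive at some rational constant solution. Scaling invariance is not
required.

The results are returned as straight-line programs, since their expansions can
be exponentially long. A report that no invariant or symmetry exists is always
correct. Without dispersion, deciding whether there is an invariant of a given
rank is shown to be NP-hard.
\end{abstract}

\section{The Key Concept: Dispersion}

Linearize the Korteweg-de Vries (KdV) equation
\begin{equation}\label{kdv}
u_t=6uu_x+u_{3x}
\end{equation}
at $u=0$, and the Volterra lattice
\begin{equation}\label{volterra}
\dot u_n=u_n(u_{n+1}-u_{n-1})
\end{equation}
at $u_n=1$. The first linearization has the solutions $e^{zx+P(z)t}$ with
$P=z^3$. The second has the solutions $z^ne^{P(z)t}$ with $P=z-z^{-1}$. In both
cases the speed of a wave depends on $z$. This paper shows that this property
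is enough to compute the invariants and symmetries of a nonlinear system in
polynomial time.

The standard method, due to G\"okta\c{s} and Hereman \cite{gh98,gh97,gh99},
relies on scaling instead. It assigns weights to the variables, forms the
monomials of a chosen total weight (the \emph{rank} $R$), and solves a linear
system for their coefficients. For a symmetry of (\ref{kdv}), where $w(u)=2$
and $w(\partial/\partial x)=1$, there is one unknown for each partition of $R$
into parts $\ge2$. That makes $\exp((\pi\sqrt{2/3}+o(1))\sqrt R)$ unknowns.

For (\ref{volterra}) the answer itself is long. The density of rank $R$ comes
from the trace of the $2R$th power of the Jacobi matrix with off-diagonal
entries $\sqrt{u_n}$, which is a sum over closed walks. It contains
$u_n^{a_0}\cdots u_{n+l}^{a_l}$ with a positive coefficient for each of the
$2^{R-1}$ compositions $(a_0,\dots,a_l)$ of $R$, and no two of these monomials
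are shifts of each other. A fast algorithm therefore cannot list monomials.

We use \emph{programs} (straight-line programs) instead. A program is a finite
sequence, each entry of which is a variable, a rational constant, or the sum,
difference or product of two earlier entries. Variables and constants have
\emph{formal degree} $1$. Sums and differences take the larger formal degree
of their arguments, and products add them. The \emph{size} of a program is the
maximum of its length, its formal degrees, and the bit lengths of its
constants. A list of monomials is a special case.

\begin{table}[ht]
\centering
\caption{Notation. The last three rows are used from Section 2 on.}
\smallskip
\begin{tabular}{|l|l|l|}\hline
 & PDEs & Lattices (DDEs)\\ \hline
$D$ & total $x$-derivative & shift $n\to n+1$\\
$u^{(j)}=D^ju$ & $u_{jx},\ j\ge0$ & $u_{n+j},\ j\in\mathbb Z$\\
$\Delta$ & $D$ & $1-D$\\
$D^\dagger$ & $-D$ & $D^{-1}$\\
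$I_m$ & $\{0,\dots,m\}$ & $\{-m,\dots,m\}$\\ \hline
$D$ on series in $y$ & $\alpha y\,\partial_y$ & $y\to\alpha y$\\
$\sigma z$ & $z+\alpha$ & $\alpha z$\\
$\kappa_s$ & $s\alpha$ & $\alpha^s$\\ \hline
\end{tabular}
\end{table}

Partial differential equations (PDEs) and differential-difference equations
(DDEs) are treated together, with the notation of Table 1. Consider a system
$u_t=F$, where $u$ has $N$ components and $F$ is polynomial in the $u^{(j)}$
with rational coefficients. A polynomial has \emph{order} $\le m$ if it
involves only the $u^{(j)}$ with $j\in I_m$. Put
\[
D_t=\sum_j D^jF\cdot\frac{\partial}{\partial u^{(j)}},\qquad
G'=\sum_j\frac{\partial G}{\partial u^{(j)}}D^j,\qquad
\delta\rho=\sum_j(D^\dagger)^j\frac{\partial\rho}{\partial u^{(j)}}.
\]
A polynomial vector $G$ is a \emph{symmetry} if $D_tG=F'[G]$. A polynomial
$\rho$ is an \emph{invariant} (conserved density) with flux $J$ if
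$D_t\rho=\Delta J$. It is \emph{trivial} if it lies in
$\Q+\operatorname{Im}\Delta$.

At a constant solution $u^*$ the linearization has the $N\times N$ symbol
$P(z)=\sum_j\frac{\partial F}{\partial u^{(j)}}(u^*)\,z^j$. Call the system
\emph{dispersive at} $u^*$ if $P(z)$ has
\begin{itemize}
\item no eigenvalue of the form $az+b$ with $a,b\in\C$ (PDEs);
\item no constant eigenvalue (DDEs).
\end{itemize}
Repeated eigenvalues and Jordan blocks are allowed, and so are dissipative
symbols such as $z^2$. Nothing is assumed about the nonlinear terms.

\begin{theorem}\label{main}
Let a system $u_t=F$ of PDEs or DDEs be given by a program, together with a
constant solution $u^*\in\Q^N$ at which it is dispersive. Let $\ell$ bound
$N$, the order of $F$, the size of the program, and the bit length of $u^*$.
Given integers $m,d,\lambda\ge1$, a randomized algorithm computes programs for
\begin{enumerate}
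\item[(a)] a basis, modulo trivial invariants, of the invariants $\rho$ for
which $\delta\rho$ has order $\le m$ and degree $\le d$, and their fluxes;
\item[(b)] a basis of the symmetries of order $\le m$ and degree $\le d$.
\end{enumerate}
The number of bit operations is polynomial in $\ell,m,d,\lambda$. The output
is correct with probability at least $1-2^{-\lambda}$, and its span always
contains the space sought. If the system is scaling invariant with positive
integer weights $\le\ell$, the search can be confined to a prescribed rank
$R$, at a cost that is also polynomial in $R$.
\end{theorem}

For a symmetry, let $R$ be the largest rank of a component. One can always
take $d=R$, and for PDEs also $m=R$. For a DDE of order $r$, the candidates of
\cite{gh98} arise from monomials in $u_n$ by at most $R$ differentiations in
$t$, so $m=2rR$ covers them. Thus, for dispersive systems, the problem posed
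in \cite{gh98} is solved in time polynomial in the rank. Section 5.3 shows
that some hypothesis is needed.

The scaling method has since been extended to recursion operators and to
several space variables \cite{bh,gh11,hg24}, still with one unknown per
monomial. Other programs solve the determining equations as an overdetermined
system of PDEs \cite{wolf}. Closest to the present work is the symbolic method
of Sanders and Wang \cite{sw} and of Mikhailov, Novikov and Wang \cite{mn,mnw},
which recovers a symmetry from its linear part. That principle is borrowed
here. In those papers the terms are symmetric functions of a growing number of
variables, and each must be tested for polynomiality. Here they are never
formed. To my knowledge, no polynomial-time algorithm for (a) or (b) was known.

Several other ingredients are also borrowed. Linearizing the determining
equation is the first step of the formal symmetry approach \cite{mss,adler}.
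Series in real exponentials go back at least to Korpel \cite{korpel}. Power
series solutions with random data were used for ordinary differential
equations by Sedoglavic \cite{sed} and by Bostan et al.\ \cite{bccw}.
Lemma~\ref{obs} is a form of the observability test of Kalman and Hautus
\cite{hautus}.

The algorithm has not been implemented. The exponent in its running time is
large, and no gain is claimed at small ranks.

\section{Computation of a Short Ansatz}

Both parts of Theorem~\ref{main} reduce to a linear equation
\begin{equation}\label{det}
D_tG=\cL G,\qquad \cL=\sum_{j\in I_r}L_jD^j.
\end{equation}
Here $G$ has $N'$ components, the $L_j$ are polynomial matrices given by
programs, and $F$ and the $L_j$ have order $\le r$. In this section we
translate $u$ so that $u^*=0$, and let $\ell$ also bound $N',r,m,d$ and the
sizes of all the given programs. ``Polynomial time'' refers to $\ell$. Put
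\[
Q(z)=\sum_jL_j(0)z^j,\qquad I=I_m,\qquad S=d|I|,\qquad
\nu=NN'|I|,\qquad\bar\nu=\nu+N'.
\]
No condition is imposed on $Q$. The \emph{affine part} of a vector $G$ of
order $\le m$ consists of its terms of degree $\le1$. It has $\bar\nu$
coefficients.

\begin{theorem}\label{ansatz}
Suppose that $u_t=F$ is dispersive at $0$. In deterministic polynomial time
one can construct programs for vectors $\Psi_1,\dots,\Psi_{\bar\nu}$, of order
$\le m$ and degree $\le d$, with the following properties. The affine part of
$\sum\theta_i\Psi_i$ has the coefficients $\theta_i$. Every solution of
(\ref{det}) of order $\le m$ and degree $\le d$ is of the form
$\sum\theta_i\Psi_i$.
\end{theorem}

The idea is to evaluate $G$ and $G'$ together along one power series solution
of the system. This replaces polynomials in many variables by series in two.

\subsection{Three Lemmas}

The first lemma collects standard facts \cite{bcs}. We also use that linear
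algebra over $\Q$ takes polynomial time \cite{schrijver}.

\begin{lemma}\label{slp}
A program can be evaluated exactly at a rational point in time polynomial in
its size and the bit length of the point. From a program for $X$ one obtains
programs for its partial derivatives, its homogeneous parts, and $D^jX$, in
time polynomial in the size, the order of $X$, and $|j|$.
\end{lemma}

\begin{proof}
Let $q$ be the product of the denominators of the constants and coordinates,
and let $H\ge1$ bound their moduli. By induction, the $i$th entry, if of formal
degree $e$, has denominator dividing $q^e$ and modulus at most $(2^iH)^e$.

For the second claim, run the program on truncated series in $\epsilon$ and
read off a coefficient. Add $\epsilon$ to one variable for a partial
derivative. Multiply all variables by $\epsilon$ for the homogeneous parts.
Replace $u^{(i)}$ by $\sum_{a\le j}u^{(i+a)}\epsilon^a/a!$ for a total
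derivative. A shift only renames the variables. The length grows by a
polynomial factor, and the formal degree by a bounded factor.
\end{proof}

Let $\mathcal V$ be the space of $N'\times N$ matrices over $\Q[z]$ for PDEs,
and over $\Q[z,z^{-1}]$ for DDEs. Let $V$ and $V^+$ be the subspaces in which
all exponents of $z$ lie in $I$ and in $I_{m+r}$, respectively. Then
$\dim V=\nu$. For $\alpha>0$ and $s\ge1$, with $\sigma$ as in Table 1, define
\[
M_s:\mathcal V\to\mathcal V,\qquad M_sg=Q(\sigma^sz)\,g-g\,P(z).
\]
The next lemma is the only place where dispersion is used.

\begin{lemma}\label{freq}
For each $s\ge1$, there are at most $NN'$ values $\alpha>0$ for which $M_s$
has an eigenvector in $\mathcal V\otimes\C$.
\end{lemma}

\begin{proof}
Factor $\det(\mu-P(z))$ and $\det(\mu-Q(z))$ into monic irreducible
polynomials in $\mu$ over $\C(z)$. By Gauss's lemma, their coefficients are
polynomials in $z$ (Laurent polynomials for DDEs).

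If $M_sg=\omega g$ with $g\ne0$, then $(Q(\sigma^sz)-\omega)g=gP(z)$. Hence
$Q(\sigma^sz)-\omega$ and $P(z)$ have a common eigenvalue, and
\[
\phi(z,\mu)=\psi(\sigma^sz,\mu+\omega)
\]
for a factor $\phi$ of the first determinant and a factor $\psi$ of the
second. There are at most $NN'$ pairs $(\phi,\psi)$. It suffices to show that
no pair occurs for two values $\alpha\ne\alpha'$. Suppose that one does, with
eigenvalues $\omega,\omega'$, and put $\eta=\omega-\omega'$.

For PDEs we get $\phi(z,\mu)=\phi(z+q,\mu+\eta)$ with
$q=s(\alpha-\alpha')\ne0$. The polynomial $\phi(z,\mu+\eta z/q)$ then has
period $q$ in $z$, so it does not depend on $z$. If $b$ is one of its roots,
$\eta z/q+b$ is an eigenvalue of $P$. This contradicts dispersion.

For DDEs we get $\phi(z,\mu)=\phi(qz,\mu+\eta)$ with $q=(\alpha/\alpha')^s$,
which is positive and not $1$. Write $\phi=\mu^e+a_1(z)\mu^{e-1}+\dots+a_e(z)$.
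Then $a_1(z)=a_1(qz)+e\eta$, and the constant terms give $\eta=0$. So
$a_i(qz)=a_i(z)$ for all $i$, and every $a_i$ is constant. Thus $P$ has a
constant eigenvalue, again a contradiction.
\end{proof}

Let $\pi:\mathcal V\to\mathcal V$ delete the terms with exponents in $I$, so
that $\ker\pi=V$. For $g\in V$ put
$O_sg=(\pi M_sg,\pi M_s^2g,\dots,\pi M_s^\nu g)$.

\begin{lemma}\label{obs}
If $M_s$ has no eigenvector, then $O_s$ is injective. If $O_s$ is injective,
there are linear maps $K_{s,j}:V^+\to V$ such that, for all $g\in V[[t]]$ and
$h\in V^+[[t]]$,
\begin{equation}\label{K}
\partial_tg=M_sg+h\quad\Longrightarrow\quad
g=\sum_{j=0}^{\nu-1}K_{s,j}\,\partial_t^jh.
\end{equation}
For integers $\alpha$ and $s$ of polynomial magnitude, injectivity can be
tested, and the $K_{s,j}$ computed, in polynomial time.
\end{lemma}

\begin{proof}
Let $V_0=V$ and $V_{i+1}=\{g\in V:M_sg\in V_i\}$. These spaces decrease, and
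$V_\nu=\ker O_s$. If $V_{i+1}=V_i$, then $V_i$ is invariant under $M_s$ and
finite dimensional. In the absence of eigenvectors it must be zero. So the
dimension drops at every step until it reaches zero, and $V_\nu=0$.

Differentiating $\partial_tg=M_sg+h$ gives
$\partial_t^ig=M_s^ig+\sum_{j<i}M_s^{i-1-j}\partial_t^jh$. The left side lies
in $V[[t]]$. Hence
\[
\pi M_s^ig=-\sum_{j<i}\pi M_s^{i-1-j}\partial_t^jh,\qquad i=1,\dots,\nu.
\]
Applying a left inverse of $O_s$ yields (\ref{K}). All exponents that occur
lie in $I_{m+r(\nu+1)}$. So the matrices involved have polynomial dimensions
and entries of polynomial bit length.
\end{proof}

\subsection{The Recursion}

Let $D$ act on series in $y$ and $t$ as in Table 1. One may think of $y$ as
$e^{\alpha x}$ or $\alpha^n$. Then $D(y^s)=\kappa_sy^s$, and as operators
$D\circ y^s=y^s\circ\sigma^s(D)$.

Take any polynomial in $y$ without constant term as the initial value. The
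system then has a unique solution $U$ that is a power series in $t$. Since
$F(0)=0$, it has the form $U=\sum_{s\ge1}y^sU_s(t)$. The substitution
$u^{(j)}\to D^jU$ is a ring homomorphism that commutes with $D$ and turns
$D_t$ into $\partial_t$.

Let $G$ be a solution of (\ref{det}) of order $\le m$. Differentiate
(\ref{det}) in a direction $v$. Since $(D_tG)'=D_t(G')+G'\circ F'$, where
$D_t$ acts on the coefficients of $G'$, we obtain the operator identity
\begin{equation}\label{lin}
D_t(G')+G'\circ F'-\cL\circ G'=B,\qquad B[v]=\sum_jL_j'[v]\,D^jG.
\end{equation}
Substitute $U$, write $z$ for $D$, and expand in powers of $y$:
\[
G=\sum y^sG_s,\quad G'=\sum y^sg_s(z),\quad F'=\sum y^sf_s(z),\quad
\cL=\sum y^sl_s(z),\quad B=\sum y^sB_s(z).
\]
The coefficients are series in $t$, and $g_s\in V[[t]]$. For $s=0$ they are
constant: $f_0=P$, $l_0=Q$, and $(G_0,g_0)$ is the affine part of $G$.

The derivation $y\partial_y$ commutes with $D$. By the chain rule,
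$y\partial_yG(U)=G'[y\partial_yU]$, that is,
\begin{equation}\label{euler}
G_s=\frac1s\sum_{b=1}^sb\,g_{s-b}(\kappa_b)\,U_b,\qquad s\ge1.
\end{equation}
The coefficient of $y^s$ in (\ref{lin}) is $\partial_tg_s=M_sg_s+h_s$, where
\begin{equation}\label{h}
h_s=B_s-\sum_{a=0}^{s-1}\Big(g_a(\sigma^{s-a}z)\,f_{s-a}(z)
-l_{s-a}(\sigma^az)\,g_a(z)\Big)\in V^+[[t]].
\end{equation}
Because $D^jG=\sum_a\kappa_a^jy^aG_a$, the term $B_s$ is linear in
$G_0,\dots,G_s$. Its coefficients come from the first derivatives of the $L_j$
along $U$. So the data of index less than $s$ determine $G_s$ by
(\ref{euler}), then $h_s$ by (\ref{h}), and then $g_s$ by (\ref{K}).

The ansatz is built in four steps.
\begin{itemize}
\item Find the least integer $\alpha\ge2$ for which $O_1,\dots,O_S$ are all
injective, and compute the $K_{s,j}$. By Lemmas \ref{freq} and \ref{obs},
$\alpha\le NN'S+2$. For (\ref{kdv}) with $\cL=F'$, the map $M_s$ is
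multiplication by $(z+s\alpha)^3-z^3$, so $\alpha=2$ will do.

\item Let the variables $\xi_j$, $j\in I$, stand for the values of $u^{(j)}$.
Solve
\[
\sum_{b=1}^{|I|}\kappa_b^jc_b=\xi_j,\qquad j\in I.
\]
This is a Vandermonde system with distinct nonzero nodes. Expand the solution
$U$ with $U|_{t=0}=\sum_bc_by^b$ modulo $y^{S+1}$ and $t^{S\nu+1}$.

\item Start from an arbitrary affine part $\theta=(G_0,g_0)$. For
$s=1,\dots,S$, \emph{define} $G_s$, $h_s$ and $g_s$ by (\ref{euler}),
(\ref{h}) and the formula in (\ref{K}). Each round loses fewer than $\nu$
orders in $t$, so the precision suffices.

\item Put $\Phi_\theta(\xi)=\sum_{s=0}^SG_s|_{t=0}$. Let $\Psi_\theta$ consist
of the terms of $\Phi_\theta$ of degree $\le d$. Let the $\Psi_i$ be the
vectors $\Psi_\theta$ for the standard basis of affine parts.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{ansatz}]
The recursion is linear, so $\Psi_\theta=\sum\theta_i\Psi_i$.

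Let $G$ be a solution of order $\le m$ and degree $\le d$, with affine part
$\theta$. By induction on $s$, the third step reproduces the true coefficients
$G_s$ and $g_s$. At $t=0$, $G(U)$ is a polynomial in $y$ of degree at most
$d|I|=S$. Its value at $y=1$ is $G(\xi)$, because $D^jU=\xi_j$ there. Hence
$G=\Phi_\theta=\Psi_\theta$.

Now let $\theta$ be arbitrary. By induction, $G_s$ and $g_s$ vanish at $c=0$
for $s\ge1$. So (\ref{euler}) gives $G_s|_{t=0}=g_0(\kappa_s)c_s+O(c^2)$, with
$c_s=0$ for $s>|I|$. If $g_0=\sum_jg_{0,j}z^j$, then
$\sum_sg_0(\kappa_s)c_s=\sum_jg_{0,j}\xi_j$. Thus $\Psi_\theta$ has affine
part $\theta$.

It remains to bound the size. The constants needed are the entries of the
$K_{s,j}$ and of the inverse Vandermonde matrix, the powers $\kappa_s^j$, the
coefficients of $(\sigma^sz)^j$, and factorials and reciprocals of integers.
They are computed beforehand and have polynomial bit length. Everything else
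is arithmetic on truncated series with polynomially many terms. In particular,
the coefficient of $t^{i+1}$ in $U$ is that of $t^i$ in $F(U)$, divided by
$i+1$. So we obtain a program in $\xi$ of polynomial length.

We claim that the coefficients of $t^i$ in $U$ have formal degree at most
$2+3\ell i$. This holds for $i=0$. Suppose that it holds up to $i$, and run the
program for $F$ on the series $D^jU$. By induction along that program, an
entry of formal degree $e$ has coefficients of $t^{i'}$, $i'\le i$, of formal
degree at most $3e+3\ell i'$. Since $e\le\ell$, division by $i+1$ gives at
most $3\ell+3\ell i+1$, which proves the claim.

Consequently the coefficients of $U$, of $F'$, of $\cL$, and of the
derivatives of the $L_j$ have formal degree at most some polynomial bound
$e_0$. Every product in (\ref{euler}), (\ref{h}) and (\ref{K}) contains one
earlier unknown, at most one of these coefficients, and a bounded number of
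constants. So each of the $S$ rounds adds $O(e_0)$ to the formal degree.
Lemma~\ref{slp} performs the final truncation.
\end{proof}

\subsection{The Undetermined Coefficients}

A \emph{side condition} is an equation $\mathcal CG=0$, where $\mathcal C$ is
linear and programs for the $\mathcal C\Psi_i$ can be constructed in
polynomial time.

\begin{proposition}\label{solve}
A basis of the solutions of (\ref{det}) of order $\le m$ and degree $\le d$
that satisfy a given side condition can be computed in time polynomial in
$\ell$ and $\lambda$. The error probability is at most $2^{-\lambda}$, and the
span of the output always contains all these solutions.
\end{proposition}

\begin{proof}
By Lemma~\ref{slp} we can construct programs for
$E_i=(D_t\Psi_i-\cL\Psi_i,\ \mathcal C\Psi_i)$. Let $e$ bound their formal
degrees. By Theorem~\ref{ansatz}, the solutions correspond one-to-one to the
$\theta$ with $\sum\theta_iE_i=0$.

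Choose $\bar\nu$ points with independent uniform coordinates in
$\{1,\dots,\Lambda\}$, where $\Lambda$ is the least power of two with
$\Lambda\ge2^\lambda\bar\nu e$. Evaluate the $E_i$ at these points, solve the
resulting linear system for $\theta$, and return $\Psi_\theta$ for a basis of
its solutions. No true solution is lost.

Let $W_i$ be the space of linear combinations of $E_1,\dots,E_{\bar\nu}$ that
vanish at the first $i$ points. If $W_i\ne0$, fix a nonzero element of it. By
the Schwartz-Zippel lemma \cite{schwartz,zippel}, it vanishes at the next point
with probability at most $e/\Lambda$. Otherwise $\dim W_{i+1}<\dim W_i$. Since
$\dim W_0\le\bar\nu$, we have $W_{\bar\nu}=0$ with probability at least
$1-\bar\nu e/\Lambda\ge1-2^{-\lambda}$. In that case every computed $\theta$
is a true solution.
\end{proof}

\section{Computation of Invariants}

We return to the original variables and prove Theorem~\ref{main}(a). The
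reduction to (\ref{det}) uses the standard variational calculus and homotopy
formula \cite{olver,hm}. The formulas are recalled to show that they can be
applied to programs.

Write $X_e$ for the part of $X$ of degree $e$, and put
$\cH\gamma=\sum_e\frac1{e+1}\,u\cdot\gamma_e$. With
$p_{e,j}=\partial X_e/\partial u^{(j)}$, Euler's theorem on homogeneous
functions gives
\[
X-X_0-\cH\delta X=\sum_{e\ge1}\frac1e\sum_j
\Big(u^{(j)}\cdot p_{e,j}-u\cdot(D^\dagger)^jp_{e,j}\Big).
\]
For PDEs the expression in parentheses is
$D\sum_{i=0}^{j-1}u^{(j-1-i)}\cdot(-D)^ip_{e,j}$. For DDEs it is
$(D^j-1)(u\cdot D^{-j}p_{e,j})$, and $D^j-1$ is $\Delta$ times a signed sum of
$|j|$ shifts. Hence
\begin{equation}\label{hom}
X=X_0+\cH\delta X+\Delta\cJ X,
\end{equation}
where, by Lemma~\ref{slp}, a program for $\cJ X$ is obtained from one for $X$
in polynomial time.

Since $\delta\Delta=0$, (\ref{hom}) has two consequences. First, $\rho$ is
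trivial exactly when $\delta\rho=0$. Second, a vector $\gamma$ has the form
$\delta\rho$ exactly when $\gamma=\delta\cH\gamma$.

Let $\gamma=\delta\rho$. Modulo $\operatorname{Im}\Delta$ we have
$D_t\rho\equiv\gamma\cdot F$. The operator $\gamma'$ is self-adjoint, so
$\delta(D_t\rho)=\gamma'[F]+F'^\dagger\gamma=D_t\gamma+F'^\dagger\gamma$. If
this vanishes, then $D_t\rho-\Delta\cJ D_t\rho$ is a constant by (\ref{hom}).
The constant is zero, because both terms vanish at $u^*$. Therefore $\delta$
identifies the invariants, modulo trivial ones, with the solutions of
\begin{equation}\label{cosym}
D_t\gamma=-F'^\dagger\gamma,\qquad\gamma=\delta\cH\gamma.
\end{equation}
This leads to the following steps.

\begin{itemize}
\item Construct programs for the coefficients of $\cL=-F'^\dagger$, using
Lemma~\ref{slp} and, for PDEs, Leibniz's rule. Take $\gamma=\delta\cH\gamma$
as the side condition.

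\item If a rank $R$ is prescribed, let $w_a$ be the weight of the $a$th
component of $u$. Let $\mathcal W$ be the derivation that multiplies each
monomial by its rank. Add the side conditions
$\mathcal W\gamma_a=(R-w_a)\gamma_a$. They hold if $\gamma=\delta\rho$ with
$\rho$ of rank $R$, and they imply that $\cH\gamma$ has rank $R$. For
(\ref{kdv}) and $R=6$, the affine part of $\gamma$ must be a multiple of
$u_{2x}$, so a single unknown remains.

\item Apply Proposition~\ref{solve}. For each $\gamma$ obtained, return
$\rho=\cH\gamma$ and $J=\cJ D_t\rho$. For (\ref{kdv}), the solution
$\gamma=u_{2x}+3u^2$ gives $\rho=\frac12uu_{2x}+u^3$, which is equivalent to
the familiar $u^3-\frac12u_x^2$.
\end{itemize}
This proves part (a).

\section{Computation of Symmetries}

Part (b) of Theorem~\ref{main} is Proposition~\ref{solve} with $\cL=F'$. To
prescribe the ranks $R_a$ of the components, add the side conditions
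$\mathcal WG_a=R_aG_a$. The proof of Theorem~\ref{main} is complete.

As an illustration, take (\ref{kdv}) and $R=7$. The affine part must be a
multiple of $u_{5x}$, so we start from $G_0=0$ and $g_0=z^5$. We have
$U_1=c_1e^{\alpha^3t}$ and $f_1=l_1=6(z+\alpha)U_1$. Formula (\ref{euler})
gives $G_1=\alpha^5U_1$, whence $B_1=6(z+\alpha)G_1$ and
\[
h_1=6(z+\alpha)\big(\alpha^5+z^5-(z+\alpha)^5\big)U_1.
\]
The equation $\partial_tg_1=M_1g_1+h_1$ has exactly one solution of bounded
degree in $z$, namely
\[
g_1=(10z^3+20\alpha z^2+20\alpha^2z+10\alpha^3)\,U_1.
\]
This is the linearization of $10uu_{3x}+20u_xu_{2x}$, the quadratic part of
Lax's fifth-order flow.

\medskip
\noindent\textbf{Notes:}

\smallskip\noindent
(i) \emph{Explicit dependence on $t$ and $x$ (or $n$).} Suppose that $G$ is
also polynomial of degree $\le e$ in each of these variables. The operators
$\partial_t$, $\partial_x$ and $n\to n+1$ act on such polynomials by constant
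matrices. Comparing coefficients gives an equation (\ref{det}) with
$(e+1)^2N'$ components. Since $Q$ is unrestricted, Proposition~\ref{solve}
applies, in time also polynomial in $e$. For invariants, (\ref{hom}) still
holds. The term $X_0$ is now a polynomial in the independent variables, and so
lies in $\operatorname{Im}\Delta$.

\smallskip\noindent
(ii) \emph{Parameters.} Let $F$ depend polynomially on a fixed number of
parameters $\beta$ that affect neither $u^*$ nor $P$. Then $Q$, $\alpha$ and
the $K_{s,j}$ do not depend on $\beta$. The $\Psi_i$ become programs in $\xi$
and $\beta$, and the proof of Theorem~\ref{ansatz} holds for every complex
$\beta$. Expand $E_i=\sum_a\beta^aE_{i,a}$. There are polynomially many
$E_{i,a}$, so the argument of Proposition~\ref{solve} can be applied to their
span. With probability at least $1-2^{-\lambda}$ it yields one matrix, of
polynomial size and polynomial in $\beta$, whose kernel is the solution space
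for all $\beta$ at once.

\smallskip\noindent
(iii) \emph{Recursion operators.} In \cite{bh,gh11} these are sought in the
form
\[
\mathcal R=\sum_{j\in I}R_jD^j+\sum_{a,b}c_{ab}\,G^a\Delta^{-1}(\gamma^b)^T,
\]
with given symmetries $G^a$ and solutions $\gamma^b$ of (\ref{cosym}). We have
$F'\circ G=F'[G]+\mathcal K\Delta$ and
$\gamma^TF'=(F'^\dagger\gamma)^T+\Delta\mathcal K'$ with local operators
$\mathcal K,\mathcal K'$. Hence the nonlocal terms cancel in
$D_t\mathcal R=[F',\mathcal R]$. The coefficients of $D^j$ with $j\in I$,
together with $D_tc_{ab}=0$, form an equation (\ref{det}) for the $R_j$ and
$c_{ab}$. The other coefficients, and the constancy of the $c_{ab}$, are side
conditions. So Proposition~\ref{solve} solves this problem too, for $R_j$ of
order $\le m$ and degree $\le d$.

\smallskip\noindent
(iv) \emph{Randomness.} An empty output is a proof of nonexistence. Removing
the randomness from Theorem~\ref{main} would give a deterministic
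polynomial-time identity test for programs, which is a well-known open
problem. Indeed, for any polynomial $C(u)$ the system $u_t=u_{2x}$,
$v_t=v_{2x}+v^2C(u)$ is dispersive at $0$, and $v$ is an invariant exactly
when $C=0$.

\smallskip\noindent
(v) \emph{Expanded output.} Sparse interpolation \cite{zippel} turns a program
into a list of monomials, in randomized time polynomial in its size and the
number of monomials.

\section{Examples}

Table 2 lists some dispersive systems. As Ito's system and the Toda lattice
show, the choice of $u^*$ matters: neither is dispersive at $(0,0)$.

\begin{table}[ht]
\centering
\caption{Dispersive Systems}
\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}\hline
 & Equations & $u^*$ & $\det(\mu-P(z))$\\ \hline
Harry Dym & $u_t=u^3u_{3x}$ & $1$ & $\mu-z^3$\\
Boussinesq & $u_t=-v_x,\ \ v_t=u_{3x}-u_x+3uu_x$ & $(0,0)$ & $\mu^2+z^4-z^2$\\
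Ito & $u_t=u_{3x}+6uu_x+2vv_x,\ \ v_t=2(uv)_x$ & $(0,1)$ & $\mu^2-z^3\mu-4z^2$\\
Toda & $\dot u_n=v_{n-1}-v_n,\ \ \dot v_n=v_n(u_n-u_{n+1})$ & $(0,1)$
 & $\mu^2-z+2-z^{-1}$\\ \hline
\end{tabular}
\end{table}

\subsection{Vector Modified KdV Equation}

The first example in \cite{gh98} is the case $N=2$ of
\[
u_t+\big((u\cdot u)\,u\big)_x+u_{3x}=0.
\]
At $u^*=0$ the symbol is $-z^3$ times the identity, so the system is
dispersive. Every component has weight $1$. The scaling ansatz for a symmetry
of rank $R$ has $N$ unknowns for each partition of $R$ into parts of $N$
colors. For $N=2$ and $R=10$ that is $962$ unknowns.

The affine part of such a symmetry is $Au^{(R-1)}$ with a constant matrix $A$.
So the ansatz of Theorem~\ref{ansatz} has $N^2$ unknowns at every rank, and
four when $N=2$. If there is no symmetry of rank $R$, Theorem~\ref{main}
proves this, with high probability, in time polynomial in $N$ and $R$.

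\subsection{Extended Lotka-Volterra Equation}

The second example in \cite{gh98} is
\[
\dot u_n=u_n\sum_{j=1}^{k-1}(u_{n-j}-u_{n+j}),\qquad k\ge2.
\]
At $u^*=1$ the symbol $\sum_{j=1}^{k-1}(z^{-j}-z^j)$ is not constant. With
$m=2(k-1)R$, the ansatz has $4(k-1)R+2$ unknowns. The invariants, fluxes and
symmetries of rank $R$ are obtained in time polynomial in both $k$ and $R$,
with no use of a Lax pair. As seen in Section 1, any monomial ansatz that finds
the density of rank $R$ has at least $2^{R-1}$ unknowns already for $k=2$.

\subsection{A System without Dispersion}

\begin{theorem}\label{hard}
For scaling invariant quadratic systems with positive integer weights, it is
NP-hard to decide whether there is a nontrivial invariant of rank $R$. This
holds for PDEs and for DDEs, with $R$ and the weights written in unary.
\end{theorem}

\begin{proof}
We reduce from exact cover by 3-sets, which is NP-complete \cite{gj}. Given
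three-element subsets $C_1,\dots,C_p$ of $\{1,\dots,3q\}$, the question is
whether some of them partition that set. Put $R=q+1$, $b=R+1$, and
\[
a_0=-\sum_{e=1}^{3q}b^e,\qquad a_i=\sum_{e\in C_i}b^e\quad(1\le i\le p).
\]
Consider the system with components $u_0,\dots,u_p,v$,
\[
\partial_tu_i=a_i\,v\,u_i,\qquad\partial_tv=0.
\]
It is scaling invariant with $w(u_i)=1$, $w(v)=w(\partial/\partial t)=R+1$,
and, for PDEs, $w(\partial/\partial x)=1$. If $C_{i_1},\dots,C_{i_q}$ is an
exact cover, then $u_0u_{i_1}\cdots u_{i_q}$ is a nontrivial invariant of rank
$R$.

Conversely, let $\rho$ be a nontrivial invariant of rank $R$. It cannot
involve $v$, whose weight is too large. Write $\rho=\sum_{\mathbf n}
\rho_{\mathbf n}$, where $\rho_{\mathbf n}$ has degree $n_i$ in $u_i$ and its
derivatives or shifts. Substituting the constant $1$ for $v$ in
$D_t\rho=\Delta J$ shows that
$\sum_{\mathbf n}(a\cdot\mathbf n)\rho_{\mathbf n}\in\operatorname{Im}\Delta$.
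Since $\Delta$ preserves the multidegree, $\rho_{\mathbf n}$ is trivial
whenever $a\cdot\mathbf n\ne0$.

Hence $a\cdot\mathbf n=0$ for some $\mathbf n\ne0$ with $\sum n_i\le R<b$.
Comparing digits in base $b$ gives $\sum_{i:\,e\in C_i}n_i=n_0$ for every $e$.
Summing over $e$ yields $\sum_{i\ge0}n_i=(q+1)n_0=Rn_0$. So $n_0=1$, and the
sets $C_i$ with $n_i=1$ form an exact cover.
\end{proof}

The system in this proof has the constant solution $0$, but is dispersive at
no constant solution. Thus Theorem~\ref{main} does not extend to the whole
class considered in \cite{gh98}, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

\begin{thebibliography}{99}

\bibitem{adler} V.~E. Adler, {\em Integrability test for evolutionary lattice
equations of higher order}, J. Symbolic Comput., 74 (2016), pp.~125--139.

\bibitem{bh} D.~E. Baldwin and W. Hereman, {\em A symbolic algorithm for
computing recursion operators of nonlinear PDEs}, arXiv:0905.2499 (2009).

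\bibitem{bccw} A. Bostan, G. Ch\`eze, T. Cluzeau and J.-A. Weil, {\em Efficient
algorithms for computing rational first integrals and Darboux polynomials of
planar polynomial vector fields}, Math. Comp., 85 (2016), pp.~1393--1425.

\bibitem{bcs} P. B\"urgisser, M. Clausen and M.~A. Shokrollahi, {\em Algebraic
Complexity Theory}, Springer, 1997.

\bibitem{gj} M.~R. Garey and D.~S. Johnson, {\em Computers and
Intractability}, Freeman, 1979.

\bibitem{gh97} \"U. G\"okta\c{s} and W. Hereman, {\em Symbolic computation of
conserved densities for systems of nonlinear evolution equations}, J. Symbolic
Comput., 24 (1997), pp.~591--621.

\bibitem{gh98} \"U. G\"okta\c{s} and W. Hereman, {\em Invariants and symmetries
for partial differential equations and lattices}, arXiv:solv-int/9801024
(1998).

\bibitem{gh99} \"U. G\"okta\c{s} and W. Hereman, {\em Computation of
higher-order symmetries for nonlinear evolution and lattice equations},
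arXiv:solv-int/9802004 (1998).

\bibitem{gh11} \"U. G\"okta\c{s} and W. Hereman, {\em Symbolic computation of
conservation laws, generalized symmetries, and recursion operators for
nonlinear differential-difference equations}, arXiv:1104.4582 (2011).

\bibitem{hautus} M.~L.~J. Hautus, {\em Controllability and observability
conditions of linear autonomous systems}, Indag. Math., 31 (1969),
pp.~443--448.

\bibitem{hg24} W. Hereman and \"U. G\"okta\c{s}, {\em Using symmetries to
investigate the complete integrability, solitary wave solutions and solitons
of the Gardner equation}, arXiv:2408.07973 (2024).

\bibitem{hm} P.~E. Hydon and E.~L. Mansfield, {\em A variational complex for
difference equations}, Found. Comput. Math., 4 (2004), pp.~187--217.

\bibitem{korpel} A. Korpel, {\em Solitary wave formation through nonlinear
coupling of finite exponential waves}, Phys. Lett. A, 68 (1978),
pp.~179--181.

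\bibitem{mn} A.~V. Mikhailov and V.~S. Novikov, {\em Perturbative symmetry
approach}, J. Phys. A, 35 (2002), pp.~4775--4790.

\bibitem{mnw} A.~V. Mikhailov, V.~S. Novikov and J.~P. Wang, {\em Perturbative
symmetry approach for differential-difference equations}, arXiv:2108.11837
(2021).

\bibitem{mss} A.~V. Mikhailov, A.~B. Shabat and V.~V. Sokolov, {\em The
symmetry approach to classification of integrable equations}, in What Is
Integrability?, Springer, 1991, pp.~115--184.

\bibitem{olver} P.~J. Olver, {\em Applications of Lie Groups to Differential
Equations}, 2nd ed., Springer, 1993.

\bibitem{sw} J.~A. Sanders and J.~P. Wang, {\em On the integrability of
homogeneous scalar evolution equations}, J. Differential Equations, 147
(1998), pp.~410--434.

\bibitem{schrijver} A. Schrijver, {\em Theory of Linear and Integer
Programming}, Wiley, 1986.

\bibitem{schwartz} J.~T. Schwartz, {\em Fast probabilistic algorithms for
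verification of polynomial identities}, J. ACM, 27 (1980), pp.~701--717.

\bibitem{sed} A. Sedoglavic, {\em A probabilistic algorithm to test local
algebraic observability in polynomial time}, J. Symbolic Comput., 33 (2002),
pp.~735--755.

\bibitem{wolf} T. Wolf, {\em A comparison of four approaches to the calculation
of conservation laws}, European J. Appl. Math., 13 (2002), pp.~129--152.

\bibitem{zippel} R. Zippel, {\em Probabilistic algorithms for sparse
polynomials}, in Proc. EUROSAM '79, Lecture Notes in Comput. Sci. 72,
Springer, 1979, pp.~216--226.

\end{thebibliography}
\end{document}
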